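# A sharp limit on the anticipation of noise-driven spikes in an excitable system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far in advance the spike of a FitzHugh–Nagumo neuron driven by white noise can be anticipated, in the limit of weak noise and slow recovery. There is an explicit horizon. Below it, a cascade of delay-coupled slave neurons fires a prescribed time before the master, with vanishing jitter and vanishing probability of a missed or extra spike. Above it, every causal slave needs a diverging number of extra spikes, whose growth exponent we find exactly. The horizon can be of the order of the recovery time, and it is not monotonic in the noise intensity.

---

A driven nonlinear system can lock onto the future state of its driver. Voss [1] showed this for the scheme

$$\dot{\mathbf x}=\mathbf f(\mathbf x),\qquad \dot{\mathbf y}=\mathbf f(\mathbf y)+\mathbf K[\mathbf x(t)-\mathbf y(t-\tau)],\tag{1}$$

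in which the slave $\mathbf y$ can settle on $\mathbf x(t+\tau)$. He also used chains of slaves to lengthen the anticipation.

Ciszak, Calvo, Masoller, Mirasso and Toral [2] added a common random forcing to both equations. In simulations and in an electronic circuit, they found that an excitable slave fires ahead of its master even under white noise. They noted that the slave also fires extra spikes, more often for longer $\tau$, and that a cascade of slaves reduces their number.

These errors were later mapped numerically [3], and the effect was used to suppress unwanted spikes [4]. Reference [5] attributed it to a lowered threshold of the slave and argued, for a single kick, that anticipation cannot exceed the response time of the master. Under white noise no single kick creates the spike, so this does not fix a limit. Other work has treated convective instabilities of chains [6], slaves faster than the master [7], and distributed delays [8]. To our knowledge, it has remained open how early a noise-induced spike can be anticipated and whether the errors are avoidable.

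In this Letter we answer both questions for the FitzHugh–Nagumo master of Ref. [2]. Its state $z=(x,w)$ obeys

$$\dot z=F(z)+[I(t)-I_0]\,e_1,\qquad F(z)=\big(f(x)-w+I_0,\ \epsilon(x-bw)\big).\tag{2}$$

Here $f(x)=-x(x-a)(x-1)$, $b>0$, $e_1=(1,0)$, and $I(t)=I_0+\sqrt{2D}\,\dot B$ with $B$ a standard Brownian motion.

Let $x_-<x_+$ be the critical points of $f$. We assume excitability: $F$ has a single zero $z_0=(x_0,w_0)$, with $x_0<x_-$ and $f(x_0)<f(x_+)$. The values $a=0.139$, $b=2.54$, $I_0=0.03$ of Ref. [2] satisfy this. Then

$$f(x)-f(x_0)=-(x-x_0)(x-x_s)(x-x_e),\qquad x_-<x_s<x_+<x_e .$$

Fix a firing level $\theta\in(x_s,x_+)$. The master is at $z_0$ for $t\le0$, and its firing time $T$ is the first time at which $x=\theta$. With $L=\frac12\ln(1/D)$, all limits are taken as

$$\epsilon\to0,\qquad D\to0,\qquad \epsilon L\ \text{bounded},\qquad D\ln(1/\epsilon)\to0.\tag{3}$$

The last condition makes spikes rare on the recovery time scale.

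The function $g(x)=x-b[f(x)+I_0]$ is positive for $x>x_0$. The slow time and the accumulated expansion along the middle branch of the cubic nullcline are

$$s(x)=\int_{x_s}^{x}\frac{f'(y)}{g(y)}\,dy,\qquad \Lambda(x)=\int_{x_s}^{x}\frac{f'(y)^2}{g(y)}\,dy .$$

Define $\sigma$ by $\sigma(\Lambda(x))=s(x)$ for $x_s\le x\le\theta$, and $\sigma(l)=s(\theta)$ for $l\ge\Lambda(\theta)$. It is nondecreasing and Lipschitz. Put

$$t_\alpha=\frac{\sigma(\alpha\epsilon L)}{\epsilon},\qquad \tau_\gamma=t_2-t_{1-\gamma}\quad(0\le\gamma<1).\tag{4}$$

The horizon will be $\tau_0$.

Our slaves form a cascade, coupled in both variables and at $z_0$ for $t\le0$:

$$\dot y_n=\rho F(y_n)+\chi[I(t)-I_0]e_1+K[y_{n-1}(t)-y_n(t-\tau_d)],\qquad n=1,\dots,N,\tag{5}$$

with $y_0=z$. The factor $\rho\ge1$ is the speed of the slaves, and $\chi\in\{0,1\}$ says whether they receive the common noise. For a desired anticipation time $\tau$ we set

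$$\kappa=\frac1e,\qquad h=\frac{\rho\tau}{\rho-1+\kappa},\qquad K=\frac{\rho N}{h},\qquad \tau_d=\frac{\kappa}{K}.$$

Let $S$ be the first time at which the fast variable of $y_N$ equals $\theta$.

For the converse we allow any *causal slave*. This is any sequence of spike times $S_1\le S_2\le\cdots$ that are stopping times of a filtration in which $B$ is a Brownian motion. Such a slave may use the entire past of the master and of the forcing.

**Theorem.** *Fix $\eta_0>0$. There is a constant $C$ such that the following hold in the limit (3).*

*(a) Let $\tau\ge1$, $h\le\tau_0-\eta_0L$ and $N\ge(\epsilon D)^{-C}$. Let either $\chi=0$, or $\chi=1$ and $\rho\ge N^3$. Then*

$$P\big(|T-S-\tau|\le CL^{-1/2}\big)\to1 .$$

*(b) For $0\le\gamma<1$, uniformly over all causal slaves,*

$$P\big(\tau_\gamma+\eta_0L\le T-S_j\le 1/D\ \text{ for some } j\le\exp(D^{-\gamma})\big)\to0 .$$

*(c) For $0<\gamma<1$ and $\tau_\gamma>\eta_0L$, there is a causal slave that, with probability tending to one, fires at most $\exp(D^{-\gamma})$ times before $T$, the last time within $\eta_0L$ of $T-\tau_\gamma$.*

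Since $S$ is the first spike of the output, (a) excludes extra spikes during the whole wait for $T$. Fast slaves have $h/\tau\to1$ and reach the full horizon. Slaves with the master's own speed ($\rho=1$, $\chi=0$, $N\tau_d=\tau$) reach $\tau_0/e$. The upper limit $1/D$ in (b) only excludes empty warnings, such as a spike fired at time zero.

Two regimes follow from Eq. (4). If $\epsilon L\to0$, then with $\lambda_0=f'(x_s)$,

$$\tau_\gamma\sim\frac{1+\gamma}{2\lambda_0}\ln\frac1D .$$

The least number $\mathcal N$ of slave spikes needed for a lead $\tau=(1+\gamma)\tau_0$, $0<\gamma<1$, therefore obeys

$$\ln\ln\mathcal N=2\lambda_0(\tau-\tau_0)+o(L).$$

If instead $\epsilon L\to\ell>0$, then $\epsilon\tau_0\to\sigma(2\ell)-\sigma(\ell)$. This limit is positive for $\ell<\Lambda(\theta)$, but it decreases to zero as $\ell$ goes from $\Lambda(\theta)/2$ to $\Lambda(\theta)$. In that range the master reaches $\theta$ while still close to the middle branch, and weaker noise makes its firing harder to anticipate.

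The proof builds on known ideas. A one-dimensional diffusion spends a logarithmically long time crossing a potential barrier [9]. A canard orbit acts as the threshold of the FitzHugh–Nagumo model [10], and noise near repelling slow manifolds can be controlled path by path [11]. Chains of predictors are also used in control theory [12]. What we add is the timetable of a rare spike along the moving threshold, and the matching bounds that follow from it.

Throughout, we choose $\eta$ small compared with $\eta_0$, then $\delta$ small compared with $\eta$, and then take the limit (3). Positive constants $c,C$ do not depend on $\epsilon$ or $D$. The constants in terms such as $O(\delta)$ and $O(\eta L)$ are also independent of $\eta$ and $\delta$. The generator of Eq. (2) is $\mathcal L$.

First we introduce the distance to threshold. Let $w_\pm=f(x_\pm)+I_0$ and $w_\theta=f(\theta)+I_0$, and fix $w_a\in(w_-,w_0)$. Let $x=m_0(w)$ be the middle branch. The noiseless orbit $x=m(w)$ tangent to the firing line solves

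$$\epsilon(m-bw)\,m'=f(m)-w+I_0,\qquad m(w_\theta)=\theta .\tag{6}$$

For large $C$, the strip $0\le m-m_0\le C\epsilon$ is invariant as $w$ decreases from $w_\theta$ to $w_a$. Indeed, $m'=0<m_0'$ on its lower edge, and $m'>m_0'$ on its upper edge. Hence $0\le m'\le C$, and differentiating Eq. (6) gives $|\epsilon m''|\le C$. We set $m=\theta$ for $w>w_\theta$, so that $m$ is continuously differentiable.

The variable $u=x-m(w)$ satisfies exactly

$$du=\big[Au-(w-w_\theta)^+\big]dt+\sqrt{2D}\,dB,\qquad A=\frac{f(x)-f(m)}{x-m}-\epsilon m' .\tag{7}$$

In the zone

$$Z=\{u\ge-\delta,\ x\le\theta,\ w_a\le w\le w_\theta+\delta\}$$

we have $0<\lambda_*\le A\le C$ and $c\epsilon\le\dot w\le C\epsilon$, with constants independent of $\delta$. In $Z$, $w\ge w_\theta$ implies $u\le0$. Counting time from any stopping time in $Z$, define

$$\Gamma(t)=\int_0^tA\,dt',\qquad M(t)=\sqrt{2D}\int_0^te^{-\Gamma}dB .$$

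Until the exit from $Z$,

$$u(t)e^{-\Gamma(t)}=u(0)+M(t)-\int_0^te^{-\Gamma}(w-w_\theta)^+dt' .\tag{8}$$

By Eq. (7), the functions $\psi_1=\exp(-\lambda_*u^2/2D)$ and $\psi_2=(1+\lambda_*u^2/4D)^{-1/2}$ satisfy $\mathcal L\psi_1\le0$ and $\mathcal L\psi_2\le-\lambda_*\psi_2/4$ in $Z$. The quadratic variation of $M$ is at most $D/\lambda_*$. For events occurring before the exit from $Z$, optional stopping and the exponential martingale inequality give

$$P(u\text{ goes from }-r\text{ up to }-\sqrt D)\le Ce^{-\lambda_*r^2/2D},\tag{9}$$

$$P(|u|\le L\sqrt D\text{ throughout }[0,t])\le CLe^{-\lambda_*t/4},\tag{10}$$

$$P(\sup|M|>\sqrt{DL})\le2e^{-\lambda_*L/2}.\tag{11}$$

Next we divide the motion before $T$ into phases. Put

$$r_0=L^{-1/5},\qquad \xi=x-x_0,\qquad v=w-w_0,\qquad V=\epsilon\xi^2+v^2,$$

and fix $x_a$ such that $f(x)-w_++I_0\ge1$ for $x\le x_a$.

- A *waiting phase* begins with $V\le r_0^3$ and $x\in[x_a,x_-]$. It ends with a *launch*, when $x=x_s-r_0$.
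- An *attempt* runs from the launch to the exit from $Z$. It succeeds if $x=\theta$, an event we call $E$. It fails if $u=-\delta$.
- A *recovery* follows each failure. It runs for a fixed time $t_f\ge1$, and then until a waiting phase can begin.

**Lemma 1.** *Apart from exceptions of conditional probability at most $e^{-c/D}$ per phase, the phases follow one another as described. Each launch has $w=w_0+o(1)$ and $u=-r_0[1+o(1)]$. Outside attempts, $u\le-r_0/2$ and $w\ge w_0-o(1)$. Each phase, stopped at an exception, has mean duration at most $e^{C/D}$.*

*Proof.* For $x\le x_s-r_0$ we have $\xi[f(x)-f(x_0)]\le-(x_e-x_s)r_0\xi^2$. With $\beta=(x_e-x_s)r_0/(4\epsilon D)$, and since $\epsilon\ll r_0$, this gives

$$\begin{aligned}\mathcal Le^{\beta V}&=2\epsilon\beta\big\{\xi[f(x)-f(x_0)]-bv^2+D+2\epsilon\beta D\xi^2\big\}e^{\beta V}\\&\le2\epsilon\beta(D-bV)e^{\beta V}.\end{aligned}\tag{12}$$

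By (3), $\beta r_0^3\ge cL^{1/5}/D$.

Stop a waiting phase if $V$ reaches $2r_0^3$. For large $C_1$, the function $x+\exp[C_1(x-x_a)/D]$ has $\mathcal L(\cdot)\ge1$ during this phase. By Dynkin's formula the mean duration is at most $e^{C/D}$. The right side of Eq. (12) is at most $e^{\beta r_0^3}$. A second use of Dynkin's formula shows that $V$ reaches $2r_0^3$ with probability at most $(1+e^{C/D})e^{-\beta r_0^3}\le e^{-1/D}$. Otherwise $v=o(r_0)$, so $m(w)=x_s+o(r_0)$, which gives the claims about waiting and launch.

An attempt lasts at most $C/\epsilon$. To exit through $w=w_\theta+\delta$, the variable $u$ must stay in $[-\delta,0]$ for four time units after $w$ passes $w_\theta+\delta/2$. Its drift is then at most $-\delta/2$, so the noise increment must be at least $\delta$. This has probability at most $e^{-c/D}$.

After a failure, the noiseless equation with $w$ frozen carries $x$ down towards the left branch. In a fixed time $t_f$ it reaches a fixed compact subset of $(x_a,x_-)$. By Gronwall's inequality the true path follows it to any fixed accuracy, except with probability $e^{-c/D}$.

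From then on, while $x\in[x_a,x_-]$ and $V>r_0^3$, Eq. (12) makes $\exp[\beta(V+\epsilon br_0^3t)]$ a supermartingale. Except with probability $e^{-\beta r_0^3}$,

$$V(t)+\epsilon br_0^3t\le V(0)+r_0^3 .$$

This stage thus lasts at most $C/(\epsilon r_0^3)=e^{o(1/D)}$. Since $\epsilon\xi^2\ll r_0^3$, the variable $v$ keeps its sign, and $|v|\le|v(0)|+o(1)$. Hence $w\in[w_0-o(1),w_+]$.

For these $w$, the drift of $x$ points strictly inward near both ends of $[x_a,x_-]$. For small $c$, the function $e^{c(x-x_-)/D}+e^{c(x_a-x)/D}$ is exponentially small at the start, and its image under $\mathcal L$ has an exponentially small upper bound. By Dynkin's formula, $x$ leaves the interval during this stage with probability at most $e^{-c'/D}$. ∎

We now show that an attempt which gets close to threshold approaches it at a definite rate. Call an attempt *deep*, an event $E'$, if $u$ reaches $-\sqrt D$. Firing requires $u\ge0$, so $E\subset E'$.

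**Lemma 2.** *Let an attempt be at $u=-r$ and $w\le w_\theta-\eta$, where $L^{1/4}\sqrt D/e\le r\le2r_0$. Call the next step good if $u$ reaches $-r/e$, and at the first such time $\Gamma$ has increased by an amount in $[1-\eta,1+\eta]$. Then*

$$P(E)\ge e^{-Cr^2/D},\qquad P(E'\text{ and the step is not good})\le e^{-cr^2/D}P(E).\tag{13}$$

*Proof.* Let $\lambda=f'(m_0(w))$ at the starting point. Put $\nu=\lambda r^2/D$ and $p(t)=2\lambda\int_0^te^{-2\Gamma}dt'$. Then $\nu\to\infty$ uniformly, and $p\le\bar p$ for a constant $\bar p\ge2$. A continuous martingale is a Brownian motion run on the clock of its quadratic variation. Therefore

$$M(t)=rG(p(t)),\qquad G=W/\sqrt\nu,$$

with $W$ a standard Brownian motion. As long as $|u|\le\delta$ we have $A=\lambda+O(\delta+\epsilon t)$, and so

$$p(t)-\big(1-e^{-2\Gamma(t)}\big)=2\int_0^t(\lambda-A)e^{-2\Gamma}dt'=O(\delta).\tag{14}$$

We use Schilder's theorem [13]. On continuous paths with $\varphi(0)=0$, the action $\mathcal I(\varphi)=\frac12\int_0^{\bar p}\varphi'^2dp$ has compact sublevel sets. The quantity $\nu^{-1}\ln P(G\in\mathcal C)$ has upper limit at most $-\inf_{\mathcal C}\mathcal I$ for closed $\mathcal C$, and lower limit at least this value for open $\mathcal C$.

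Consider the closed sets and the paths

$$\mathcal C_\zeta=\Big\{\varphi:\ \max_{[0,1+\zeta]}\varphi\ge1-\zeta,\ \ \max_{[0,1]}|\varphi(p)-p|\ge\frac{\eta}{100}\Big\},$$

$$\varphi_\zeta(p)=(1+2\zeta)\min\Big(\frac{p}{1-2\zeta},1\Big).$$

By the Cauchy–Schwarz inequality, a path that reaches $1$ on $[0,1]$ with action at most $\frac12$ equals $p$ on that interval. By compactness, there is $c_1>0$ such that $\inf_{\mathcal C_\zeta}\mathcal I>\frac12+2c_1$ for all small $\zeta$. Fix such a $\zeta\le\eta/100$ with $\mathcal I(\varphi_\zeta)<\frac12+c_1$. Take $\delta$ so small that the error in Eq. (14) is at most $\zeta$.

Suppose that $|G-\varphi_\zeta|<\zeta$ on $[0,\bar p]$. By Eq. (8), $|u|\le2re^{\Gamma}=o(1)$ over any bounded time, so the attempt continues. By Eq. (14), $p$ passes $1-2\zeta$ in a bounded time. Afterwards $G>1$, so $u>0$ as long as $w\le w_\theta$. But $u>0$ at $w=w_\theta$ would mean $x>\theta$, so the master fires. Thus

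$$P(E)\ge e^{-\nu(1/2+c_1)}.$$

On $E'$, Eqs. (8) and (14) give $G(p)\ge1-\sqrt D/r\ge1-\zeta$ for some $p\le1+\zeta$. If also $|G(p)-p|<\eta/100$ on $[0,1]$, the same equations give

$$|u/r+e^{-\Gamma}|\le e^2\eta/50\qquad\text{while }\Gamma\le2,$$

and the step is good. A deep attempt whose step is not good therefore has $G\in\mathcal C_\zeta$. This has probability at most $e^{-\nu(1/2+2c_1)}$. ∎

Iterating this estimate gives the timetable of a spike. We say that an attempt *commits* when $u$ first reaches $+L\sqrt D$. Count time from the launch, and let $\bar t$ be the time at which $w$ reaches $w_\theta-\eta$, or $\infty$ if the attempt ends first.

**Lemma 3.** *With probability tending to one, $T\le e^{C/D}$, no exception of Lemma 1 occurs before $T$, and every deep attempt has the following properties.*

*(i) For fixed $0<\alpha<1$, $u$ first reaches $-D^{\alpha/2}$ at time $t_\alpha+O(\eta L)$.*

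*(ii) Every time at which $u\ge-\sqrt D$ and the attempt has not yet committed equals $t_1+O(\eta L)$.*

*(iii) If the attempt succeeds, it does so at time $t_2+O(\eta L)$.*

*(iv) $\bar t\ge t_2-O(\eta L)$. If the attempt commits before $\bar t$, it succeeds, and $\ln u-\Gamma$ varies by $O(L^{-1/2})$ after commitment.*

*Proof.* A cycle consists of an attempt and the recovery and waiting phases that follow it. Call an event in a cycle *negligible* if its probability, given the launch, is uniformly $o(1)$ times that of $E$. At most one cycle succeeds. Summing over cycles, the probability that a negligible event ever occurs is therefore $o(1)$.

At a launch, $P(E)\ge e^{-Cr_0^2/D}=e^{-o(1/D)}$, so the exceptions of Lemma 1 are negligible. The mean number of cycles before success or an exception is at most $e^{o(1/D)}$. Markov's inequality then gives the bound on $T$.

Let $-r$ be the value of $u$ at the launch. Consider the levels $-re^{-k}$, up to the first $k=k_*$ with $re^{-k}\le L^{1/4}\sqrt D$. Note that $k_*=L+o(L)$. By the Markov property and Eq. (13), the probability that the attempt is deep and that some step begun before $\bar t$ is not good is at most

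$$P(E)\sum_{k<k_*}\exp(-cr^2e^{-2k}/D)\le Ce^{-c\sqrt L}P(E).$$

This event is negligible.

If level $k_*$ is reached before $\bar t$, the probability of success from there is at least $e^{-C\sqrt L}$. By Eqs. (9)–(11), the following continuations are then negligible:

- staying in $|u|\le L\sqrt D$ for a time $\eta L$;
- falling to $-L\sqrt D$ and returning to $-\sqrt D$;
- committing and then having $\sup|M|>\sqrt{DL}$, with $M$ restarted at commitment.

Discard all these events. After a commitment before $\bar t$, Eq. (8) restarted there gives $u=L\sqrt D\,e^{\Gamma}[1+O(L^{-1/2})]$. So $u$ stays positive and the master fires. This proves the second claim of (iv). It also shows that $u>\delta$ only for a bounded time before $\bar t$.

Now count $\Gamma$ from the launch, and assign $\alpha=1$ to the events in (ii) and $\alpha=2$ to firing. Each of the events in (i)–(iii), if it precedes $\bar t$, occurs at

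$$\Gamma=\alpha L+O(\eta L).\tag{15}$$

For (i) this follows by adding good steps. For (ii) the stay near threshold adds $O(\eta L)$. For (iii), firing before $\bar t$ requires $c\eta\le u\le C$, which takes a further $L+o(L)$ after commitment.

To convert $\Gamma$ into time, put $X=m_0(w)$. While $|u|\le\delta$,

$$\frac{d}{dt}s(X)=\epsilon[1+O(\delta)],\qquad \frac{d}{dt}\Lambda(X)=\epsilon A[1+O(\delta)].$$

Initially $X=x_s+o(1)$, and $s$ is a smooth function of $\Lambda$. Integrating gives

$$t=\frac{\sigma(\epsilon\Gamma)}{\epsilon}+O(\delta\Gamma)+o(L)\quad(t\le\bar t),\qquad \bar t=\frac{s(\theta)+O(\eta)}{\epsilon}\quad\text{if }\bar t<\infty .\tag{16}$$

Since $t_2\le\min(s(\theta)/\epsilon,\,CL)$, this completes (iv). Together with Eq. (15), it proves (i)–(iii) for events before $\bar t$.

If one of the events occurs after $\bar t$, the same count gives $\Gamma(\bar t)\le\alpha L+O(\eta L)$. Hence $\bar t\le t_\alpha+O(\eta L)$. Comparison with Eq. (16) forces $1/\epsilon=O(L)$ and $\bar t=t_\alpha+O(\eta L)$. The attempt ends within a further time $O(\eta/\epsilon)=O(\eta L)$, so the conclusion is the same. ∎

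The limits on a general slave now follow.

*Proof of (b).* Choose $\gamma'\in(\gamma,1)$ so close to $\gamma$ that $\tau_{\gamma'}\le\tau_\gamma+\eta_0L/2$. On the event of Lemma 3, a spike with $T-S_j\ge\tau_\gamma+\eta_0L$ is fired before the successful attempt reaches $u=-D^{(1-\gamma')/2}$. There are two cases.

In the first, that attempt is in progress at time $S_j$. By Eq. (9) and the strong Markov property, an attempt in such a state at $S_j$ succeeds with probability at most $C\exp(-cD^{-\gamma'})$.

In the second, it is launched within a time $1/D$ after $S_j$. Launches are at least one time unit apart, and each succeeds with probability at most $Ce^{-cr_0^2/D}$.

Summing over $j$, the probability in (b) is at most

$$o(1)+C\exp(D^{-\gamma})\Big[\exp(-cD^{-\gamma'})+(1+D^{-1})e^{-cr_0^2/D}\Big],$$

which tends to zero independently of the slave. ∎

*Proof of (c).* Choose $\gamma'\in(0,\gamma)$ with $\tau_{\gamma'}\ge\tau_\gamma-\eta_0L/2$. In each attempt, let the slave fire when $u$ first reaches $-D^{(1-\gamma')/2}$, provided that $w\le w_\theta-\eta$. By Lemma 3 it fires in the successful attempt, with lead $\tau_{\gamma'}+O(\eta L)$. By Eq. (13), each of its spikes is followed by success in the same attempt with probability at least $\exp(-CD^{-\gamma'})$. The mean number of spikes before success or an exception is thus at most $\exp(CD^{-\gamma'})$, and Markov's inequality completes the proof. ∎

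To treat the cascade, we first identify its output. Let $\Phi_t$ be the noiseless flow of $F$, and put $\mu=h-\tau=(1-\kappa)h/\rho$.

**Lemma 4.** *Under the hypotheses of (a), with probability tending to one, $|z|\le C$ up to time $T$ and*

$$y_N(t+\mu)=\Phi_h(\tilde z(t)),\qquad|\tilde z(t)-z(t)|\le\epsilon D\qquad(t\le T-\mu),\tag{17}$$

*for a continuous path $\tilde z$.*

*Proof.* Let $\Xi=\sqrt{2D}\,Be_1$, with $\Xi=0$ for $t\le0$. The Hölder constant of $B$ with exponent $1/3$ on a unit interval has a Gaussian tail. A union bound over $e^{C/D}$ intervals gives, with probability tending to one,

$$|\Xi(t)-\Xi(t')|\le C\big(|t-t'|^{1/3}+|t-t'|\big)\qquad(t,t'\le T).$$

The cubic drift then confines $z$ to a fixed large rectangle $|x|\le C$, $|w|\le C/b$. Such rectangles are also forward invariant under $\Phi$. In particular, $|z(t)-z(t')|\le C|t-t'|^{1/3}$. We modify $F$ outside a neighborhood of this rectangle to make it bounded and Lipschitz. The final estimate shows that the modification is never used.

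Let $R$ solve $\dot R=-KR(t-\tau_d)$, with $R(0)=1$ and $R=0$ for $t<0$. Since $K\tau_d=1/e$, the function $Q=e^{t/\tau_d}R$ obeys

$$Q(t)=1+\frac1{\tau_d}\int_{t-\tau_d}^tQ\,dt'\qquad(t\ge0).$$

This renewal equation has a positive solution of linear growth. So $KR$ is positive, and its Laplace transform is $K/(\omega+Ke^{-\omega\tau_d})$. It is therefore a probability density, with mean $(1-\kappa)/K=\mu/N$ and variance at most $K^{-2}$.

Let $J_k$ be a sum of $k$ independent variables with this density, and let brackets denote averages over them. Variation of constants in Eq. (5) gives

$$y_n(t)=\Big\langle y_{n-1}(t-J_1)+\frac hNF\big(y_n(t-J_1)\big)+\chi\big[\Xi(t)-\Xi(t-\tau_d-J_1)\big]\Big\rangle .$$

Iterating,

$$y_n(t)=\Big\langle z(t-J_n)+\frac hN\sum_{k=1}^nF\big(y_{n-k+1}(t-J_k)\big)\Big\rangle+O(\chi NK^{-1/3}).\tag{18}$$

The last term is $O((h/N)^{1/3})$ when $\rho\ge N^3$.

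Compare $y_n$ with $Y_n(t)=\Phi_{nh/N}(z(t-n\mu/N))$. A Riemann sum for the flow gives

$$Y_n(t)=z(t-n\mu/N)+\frac hN\sum_{k=1}^nF\big(Y_{n-k+1}(t-(k-1)\mu/N)\big)+O(h^2/N).$$

Each $Y_n$ is Hölder continuous with exponent $1/3$ and constant $Ce^{Ch}$. Also $\langle|J_k-k\mu/N|\rangle\le h/\sqrt N$. Subtracting from Eq. (18), the errors $d_n=\sup_{t\le T}|y_n-Y_n|$ obey

$$d_n\le Ce^{Ch}N^{-1/6}+\frac{Ch}{N}\sum_{j\le n}d_j .$$

The discrete Gronwall inequality gives $d_n\le Ce^{Ch}N^{-1/6}$, with a larger $C$.

Define $\tilde z(t)=\Phi_{-h}(y_N(t+\mu))$. The backward flow multiplies the error by at most $e^{Ch}$. Since $h=O(L)$, these exponentials are bounded by a fixed power of $1/D$. Equation (17) follows when $N$ is at least a large enough power of $1/(\epsilon D)$. ∎

*Proof of (a).* Let $\mathcal T(z)$ be the first time at which the noiseless orbit of $z$ has $x\ge\theta$. By Eq. (17), the output does not fire as long as $\mathcal T(\tilde z(t))>h$. We work on the events of Lemmas 3 and 4. Since $t_2-t_1\ge\eta_0L$, the times in Lemma 3(ii) precede $\bar t$. The successful attempt therefore commits, and it is the only one that does. We distinguish three kinds of time $t$.

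*The master has $u<-\sqrt D$.* Then $\tilde z(t)$ has $u<0$ and $w\ge w_0-o(1)$. Along its noiseless orbit, the quantity $\epsilon\min(\xi,0)^2+v^2$ is nonincreasing while $v<0$. It is $o(1)$ at the start of any such stretch, so $w$ stays above $w_a$. By Eq. (7) without noise, $u$ then stays negative. Hence $\mathcal T(\tilde z(t))=\infty$.

*The master has $u\ge-\sqrt D$ but has not committed.* Then $\tilde z(t)$ has $u\le2L\sqrt D$. If this value is negative, the preceding argument applies. Otherwise, continue the attempt from $\tilde z(t)$ without noise. The derivation of Eq. (16) applies to the continued path. It can fire only after $\bar t$, or after $\Gamma$ has gained a further $L-o(L)$. In either case it fires no earlier than $t_2-O(\eta L)$ after the launch. By Lemma 3(ii),

$$\mathcal T(\tilde z(t))\ge\tau_0-O(\eta L)>h .$$

*The master has committed.* Put $q=\ln u$, and mark the noiseless orbit from $\tilde z(t)$ with a hat. Both paths obey

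$$\dot w=\epsilon[m(w)+e^q-bw].$$

Both obey the integrated form of $\dot q=A(e^q,w)$, the master with an error $O(L^{-1/2})$ by Lemma 3(iv). The bounds on $m'$ and $\epsilon m''$ make $A$ uniformly Lipschitz in $(u,w)$. Until one of the paths fires, $\Delta=|q-\hat q|+|w-\hat w|/\epsilon$ therefore satisfies

$$\Delta(t')\le CL^{-1/2}+C\int_t^{t'}(u+\hat u+\epsilon)\,\Delta\,dt'' .$$

The integral of $u+\hat u+\epsilon$ is bounded, because $u$ and $\hat u$ grow exponentially up to bounded values and the duration is $O(1/\epsilon)$. Gronwall's inequality gives $\Delta=O(L^{-1/2})$.

The firing condition $e^q+m(w)\ge\theta$ is monotone in $q$ and $w$. Along both paths, $q$ and $w/\epsilon$ increase at rates bounded below, up to the same $O(L^{-1/2})$ error. Once one path fires, the other thus fires within a time $O(L^{-1/2})$. This proves

$$\mathcal T(\tilde z(t))=T-t+O(L^{-1/2}).\tag{19}$$

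A noiseless orbit with $u>0$ crosses $x=\theta$ transversally, with velocity $w_\theta-w>0$. So $\mathcal T(\tilde z(t))$ is continuous after commitment. It exceeds $h$ at commitment. By Eq. (19) it is less than $h$ at $t=T-\mu$, since $h-\mu=\tau\ge1$.

Let $t_*$ be the first time at which it equals $h$. The output stays below $\theta$ before $t_*+\mu$ and reaches $\theta$ at that time. By Eq. (19),

$$S=t_*+\mu=T-\tau+O(L^{-1/2}).\qquad∎$$

In summary, a rare spike of the FitzHugh–Nagumo neuron approaches threshold until the accumulated expansion is $\frac12\ln(1/D)$. Its fate is decided there. It fires when the expansion has doubled, or when the middle branch reaches the firing level if that happens first. The interval between decision and firing is the horizon $\tau_0$. A cascade of coupled neurons can use all of it to leading order without errors, and no causal device can go further without the extra spikes counted in the theorem.

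These results are asymptotic. They concern the first spike after rest, and the cascade length in (a) is sufficient rather than optimal. It remains open how much of the horizon can be reached by a single slave coupled only through the fast variable, and what replaces Eq. (4) in conductance-based models.

---

[1] H. U. Voss, Phys. Rev. E **61**, 5115 (2000); Phys. Rev. Lett. **87**, 014102 (2001).

[2] M. Ciszak, O. Calvo, C. Masoller, C. R. Mirasso, and R. Toral, Phys. Rev. Lett. **90**, 204102 (2003); arXiv:cond-mat/0203583.

[3] R. Toral, C. Masoller, C. R. Mirasso, M. Ciszak, and O. Calvo, Physica A **325**, 192 (2003).

[4] M. Ciszak, C. R. Mirasso, R. Toral, and O. Calvo, Phys. Rev. E **79**, 046203 (2009); C. Mayol, C. R. Mirasso, and R. Toral, Phys. Rev. E **85**, 056216 (2012).

[5] M. Ciszak, F. Marino, R. Toral, and S. Balle, Phys. Rev. Lett. **93**, 114102 (2004).

[6] C. Mendoza, S. Boccaletti, and A. Politi, Phys. Rev. E **69**, 047202 (2004).

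[7] N. J. Corron, J. N. Blakely, and S. D. Pethel, Chaos **15**, 023110 (2005); T. Pyragienė and K. Pyragas, Nonlinear Dyn. **74**, 297 (2013).

[8] D. Ortiz del Campo, T. Galla, and R. Toral, arXiv:2603.02918.

[9] F. Cérou, A. Guyader, T. Lelièvre, and F. Malrieu, arXiv:1206.0949; Y. Bakhtin, arXiv:1312.1939.

[10] R. FitzHugh, Biophys. J. **1**, 445 (1961); I. A. Khovanov, A. V. Polovinkin, D. G. Luchinsky, and P. V. E. McClintock, Phys. Rev. E **87**, 032116 (2013).

[11] N. Berglund and B. Gentz, *Noise-Induced Phenomena in Slow-Fast Dynamical Systems* (Springer, 2006); N. Berglund and D. Landon, Nonlinearity **25**, 2303 (2012).

[12] A. Germani, C. Manes, and P. Pepe, IEEE Trans. Autom. Control **47**, 96 (2002).

[13] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998), Theorem 5.2.3.
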